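\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\U{{\mathcal U}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\dist{{\rm dist}}
\def\Sh{{\rm Sh}}

\begin{document}

\title{Spanning tree covers and Assouad-Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanning tree cover of a weighted graph is a collection of spanning trees in which every distance is approximated by at least one tree.
Graphs of doubling dimension $D$ were known to have such covers with constant stretch and with a number of trees exponential in $D$.
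We prove that $\lfloor D\rfloor+1$ spanning trees are enough, and that $\lceil 2D\rceil$ spanning trees give stretch polynomial in $D$.
More generally, doubling graphs of Assouad-Nagata dimension $d$ are covered by $d+1$ spanning trees with constant stretch.
This determines the optimal number, namely three, for doubling graphs that exclude a fixed large clique as a minor.
The doubling assumption cannot be removed: there is a class of Assouad-Nagata dimension one for which no bounded number of spanning trees achieves bounded stretch.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many problems about distances are easy on trees, so it is useful to describe a metric by a few trees.
A \emph{weighted graph} is a finite connected graph $G$ with a positive length on each edge, and $\dist_G$ denotes its shortest path metric.
A \emph{tree cover} of $G$ with \emph{stretch} $\sigma$ is a collection of weighted trees, each containing $V(G)$ in its vertex-set, such that for any $u,v \in V(G)$,
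\begin{itemize}
	\item $\dist_T(u,v) \geq \dist_G(u,v)$ for every tree $T$ in the collection, and
	\item $\dist_T(u,v) \leq \sigma \cdot \dist_G(u,v)$ for some tree $T$ in the collection.
\end{itemize}
It is a \emph{spanning tree cover} if each tree is a spanning tree of $G$ with the lengths inherited from $G$.
Only spanning trees provide actual paths of $G$, which is what routing schemes and path-reporting distance oracles require \cite{acefn,cclst,gkr}.

Small tree covers are explained by a notion from metric geometry.
A function $f$ is a \emph{$d$-dimensional control function} of $G$ if for every $r>0$, the set $V(G)$ is covered by the members of $d+1$ collections of sets, such that each set has diameter at most $f(r)$ and distinct sets in one collection are at distance greater than $r$.
A class has \emph{Assouad-Nagata dimension} at most $d$ if its members share a linear $d$-dimensional control function \cite{assouad,ls}.

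Le, Pham, Than and Tran \cite{lptt} asked for the minimum number of trees that achieves constant stretch in doubling metrics and in minor-free graphs.
They proved that $d+1$ trees suffice for every class of Assouad-Nagata dimension $d$.
Their trees are not subgraphs of $G$, and replacing their edges by shortest paths creates cycles.
We study the spanning form of their problem.

\begin{question} \label{q:main}
How many spanning trees are needed for constant stretch?
In particular, do $d+1$ spanning trees suffice for a class of Assouad-Nagata dimension $d$?
\end{question}

\subsection{Doubling graphs}

Let $D \geq 1$ be a real number.
A weighted graph has \emph{doubling dimension} at most $D$ if for every $r>0$, every ball of radius $2r$ is covered by at most $2^D$ balls of radius $r$.

Whether doubling graphs have small spanning tree covers was asked by Abraham, Gavoille, Goldberg and Malkhi \cite{aggm}.
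Chang, Conroy, Le, Solomon and Than \cite{cclst} answered this by constructing $\epsilon^{-\tilde O(D)}$ spanning trees with stretch $1+\epsilon$.
For each fixed $\epsilon$ this number is exponential in $D$.
To our knowledge, no smaller bound was known when both the number of trees and the stretch are required to depend only on $D$.
By contrast, a nearly linear number of non-spanning trees gives stretch $O(D)$ \cite{bfn}.
For spanning tree covers of other classes, see \cite{acefn,gkr} and the recent work of Elkin and Shabat \cite{es}.

Our first result answers the second part of Question \ref{q:main} positively for doubling graphs.

\begin{theorem} \label{thm:nagata}
For any integer $d \geq 0$ and real numbers $c_0,D \geq 1$, there exists $\sigma$ with the following property.
If a weighted graph has doubling dimension at most $D$ and has $f(r)=c_0r$ as a $d$-dimensional control function, then it has a spanning tree cover with $d+1$ trees and stretch $\sigma$.
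\end{theorem}

Our second result reduces the number of trees from exponential to linear in $D$.

\begin{theorem} \label{thm:doubling}
Let $G$ be a weighted graph of doubling dimension at most $D$.
Then the following statements hold.
\begin{enumerate}
	\item $G$ has a spanning tree cover with $\lfloor D \rfloor+1$ trees whose stretch is bounded by a function of $D$.
	\item $G$ has a spanning tree cover with $\lceil 2D \rceil$ trees and stretch $O(D^{15})$.
\end{enumerate}
\end{theorem}

The stretch in Statement 2 is optimal up to a polynomial.
Indeed, there are connected $(2k+2)$-regular graphs of girth at least $g$ on at most $(2k+2)^g$ vertices \cite{erdos_sachs}.
Their doubling dimension is at most $g\log_2(2k+2)$, and any $k$ spanning trees miss an edge, which then has stretch at least $g-1$.
So $O(D)$ spanning trees force stretch $\Omega(D/\log D)$.

Our third result shows that without the doubling assumption the answer is negative, already for $d=1$.

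\begin{theorem} \label{thm:lower}
For any positive integers $k$ and $\sigma$, there exists a graph with unit edge lengths that has a tree cover with one tree and stretch $4$, but has no spanning tree cover with $k$ trees and stretch $\sigma$.
\end{theorem}

Trees have Assouad-Nagata dimension at most 1 \cite{ls}, and this property passes to subspaces and to uniformly bi-Lipschitz equivalent spaces.
So the graphs in Theorem \ref{thm:lower} form a class of Assouad-Nagata dimension at most 1.

\subsection{Applications}

\subsubsection{Minor-closed families}

Liu \cite{liu} and, independently, Distel \cite{distel} proved that for every graph $H$, the class of $H$-minor free weighted graphs has Assouad-Nagata dimension at most 2, and at most 1 if $H$ is planar.
Together with Theorem \ref{thm:nagata}, this gives the following.

\begin{corollary} \label{cor:minor}
For every graph $H$ and every $D \geq 1$, there exists $\sigma$ such that every $H$-minor free weighted graph of doubling dimension at most $D$ has a spanning tree cover with three trees and stretch $\sigma$.
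If $H$ is planar, then two trees suffice.
\end{corollary}

Neither number can be lowered.
Toroidal grids have bounded doubling dimension and no $K_8$-minor, and Chen, Tan and Xu \cite{ctx} showed that they need three trees for constant stretch, even if the trees need not be spanning.
Cycles have no $K_4$-minor and need two trees.
Thus, for every sufficiently large fixed $D$, the answer to the first part of Question \ref{q:main} is exactly three for $K_h$-minor free graphs of doubling dimension at most $D$ whenever $h \geq 8$.

\subsubsection{Point sets}

A \emph{$t$-spanner} of a finite set $P \subseteq {\mathbb R}^d$ is a graph on $P$ with Euclidean edge lengths whose metric is at most $t$ times the Euclidean metric.
Since ${\mathbb R}^d$ is doubling and has Assouad-Nagata dimension $d$, every $t$-spanner of $P$ is covered by $d+1$ of its spanning trees with stretch depending only on $d$ and $t$.
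Bose, Gudmundsson and Smid \cite{bgs} proved that every finite planar point set has a crossing-free $O(1)$-spanner of bounded degree whose total length is within a constant factor of that of a minimum spanning tree.
Hence we obtain the following.

\begin{corollary}
Every finite set of points in ${\mathbb R}^2$ has a tree cover with constant stretch by three straight-line trees on these points, such that the union of the trees is crossing-free, has bounded degree, and has total length within a constant factor of that of a minimum spanning tree.
\end{corollary}

\subsubsection{Distance oracles}

As observed in \cite{cclst}, a spanning tree cover with $k$ trees of an $n$-vertex graph yields a path-reporting distance oracle with $O(kn)$ words of space and query time $O(k)$ plus the number of reported edges.
So Theorem \ref{thm:doubling} gives such an oracle with space $O(Dn)$, query time $O(D)$ and stretch $D^{O(1)}$.
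The oracle in \cite{cclst} has stretch $1+\epsilon$ but is exponential in $D$ in space and time.
The one of Filtser \cite{filtser} has stretch $O(D)$, but its space and time grow with the aspect ratio of the graph.

\subsection{Remarks}

Several ingredients of our proofs come from earlier work.
Using one tree for each collection of a cover, at all scales at once, is the plan of \cite{bfn,lptt}.
Keeping a shortest path intact while it crosses a smaller cluster, so that detours do not accumulate over the scales, is an idea of Busch et al.\ \cite{bdrrs} and is central in \cite{cclst}.
Lemma \ref{lem:shifts} is a variant of Filtser's construction \cite{filtser} of covers for doubling graphs from the random shifts of Miller, Peng and Xu \cite{mpx}.
The number $\lfloor D \rfloor+1$ in it corresponds to the theorem of Le Donne and Rajala \cite{lr} that Nagata dimension is at most Assouad dimension.

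The new part is Theorem \ref{thm:main}.
It builds a single spanning tree that keeps all clusters of one collection short at every scale, and it loses only a polynomial in $D$.
We make no attempt to optimize exponents or running time.

\subsection{Proof sketch}

We first obtain, at every scale, a cover by $k$ collections of well separated connected sets, called clusters.
Fix one collection at every scale.
It suffices to find a spanning tree in which each cluster has diameter proportional to its scale.

We grow the tree by adding shortest paths.
The invariant is that every small cluster is either already spanned with small diameter, or is still far from the tree.
When a new path comes near an untouched cluster, that path is the only part of the tree near the cluster, and we span the cluster at once.
Later paths stop when they reach it.
So the final route from a vertex pays for a detour inside a small cluster only when it changes from one added path to another.

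It remains to bound the number of such changes.
There are exponentially many paths to be added in one region, but we show that they can be added in polynomially many rounds, each consisting of paths that do not interfere with each other.
The reason is that a path stops at its first contact with the tree.
So adding a typical competitor of a path removes half of its competitors.

\subsection{Organization of this paper}

Section \ref{sec:terms} fixes notation.
Section \ref{sec:covers} constructs the covers.
Section \ref{sec:grow} turns covers into spanning trees and proves Theorems \ref{thm:nagata} and \ref{thm:doubling}.
Section \ref{sec:lower} proves Theorem \ref{thm:lower}.
Open problems are listed in Section \ref{sec:concl}.

\section{Basic terminologies} \label{sec:terms}

We write $\log$ for $\log_2$.
Let $G$ be a weighted graph with at least two vertices, and write $\dist$ for $\dist_G$.
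A \emph{geodesic} is a shortest path in $G$ between its ends.
Deleting the edges that are not geodesics does not change the metric, so we assume that \emph{every edge of $G$ is a geodesic}.

For $X \subseteq V(G)$ and $r \geq 0$, let $N^{\leq r}[X]$ be the set of vertices at distance at most $r$ from $X$.
The distance between the empty set and any set is infinite.
The \emph{strong diameter} of $X$ is the diameter of the induced subgraph $G[X]$.
For a subtree $S$ of $G$, the \emph{$S$-diameter} of a subset of $V(S)$ is its diameter with respect to $\dist_S$.
We regard the graph with no vertices as a subtree and call it \emph{null}.

An \emph{$s$-net} of $X$ is a maximal subset of $X$ whose elements are at pairwise distance greater than $s$.
Every vertex of $X$ is within distance $s$ of such a net.
If $G$ has doubling dimension at most $D$ and $R \geq s>0$, then a ball of radius $R$ is covered by at most $2^{D\lceil \log(2R/s) \rceil}$ balls of radius $s/2$.
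Hence
\begin{equation} \label{eq:pack}
\text{a ball of radius $R$ contains at most $(4R/s)^D$ vertices at pairwise distance greater than $s$.}
\end{equation}

\section{Connected covers} \label{sec:covers}

A \emph{$(k,c)$-connected cover of $G$ at scale $r$} is a sequence $\U_1,\dots,\U_k$ of collections of nonempty subsets of $V(G)$ such that
\begin{itemize}
	\item any two (possibly equal) vertices at distance at most $r$ lie in a common member of some $\U_a$,
	\item distinct members of the same $\U_a$ are at distance greater than $20r$, and
	\item every member of every $\U_a$ has strong diameter at most $cr$.
\end{itemize}
We say that $G$ is \emph{$(k,c)$-coverable} if it has such a cover at every scale $r>0$.

\begin{lemma} \label{lem:control}
Let $c_0 \geq 1$ and $p=\lfloor (40c_0)^D \rfloor$.
If $G$ has doubling dimension at most $D$ and has $f(r)=c_0r$ as a $d$-dimensional control function, then $G$ is $(d+1,400p^2(c_0+1))$-coverable.
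\end{lemma}

\begin{pf}
Let $r>0$ and $\rho=20pr$.
Take $d+1$ collections covering $V(G)$ whose members have diameter at most $10c_0\rho$, where distinct members of one collection are at distance greater than $10\rho$.

Let $U$ be a nonempty member.
By \eqref{eq:pack}, a $\rho$-net of $U$ has at most $p$ vertices.
Let $W$ be the union of the balls of radius $2\rho$ around these vertices.
As long as two components of $G[W]$ are at distance at most $20r$, add to $W$ the vertices of a shortest path between them.
Each step reduces the number of components, so there are fewer than $p$ steps.
Therefore the final set $W$ lies in $N^{\leq 3\rho}[U]$.
Replace $U$ in its collection by the vertex-sets of the components of $G[W]$.

Two sets coming from the same $U$ are at distance greater than $20r$ by construction.
Two sets coming from different members of one collection are at distance greater than $4\rho$.
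If $u \in U$ and $\dist(u,v) \leq r$, then $u$ and $v$ lie in one of the balls, and hence in one component.

Finally, each component is a union of fewer than $2p$ balls and geodesics, each of strong diameter at most $4\rho$.
Every edge of $G[W]$ is a geodesic, so its length is at most $(10c_0+6)\rho$.
Thus each component has strong diameter at most $2p(10c_0+10)\rho=400p^2(c_0+1)r$.
\end{pf}

We use the Lov\'asz Local Lemma in the following form \cite{as}.
Suppose each event in a finite family has probability at most $q$ and is mutually independent of all but at most $\Delta$ of the others.
If $eq(\Delta+1) \leq 1$, then with positive probability no event occurs.

\begin{lemma} \label{lem:shifts}
Let $G$ have doubling dimension at most $D$.
Let $k$ and $M$ be positive integers, and let $q=(6D+2\ln M+1)/M$.
If $eq^k(576M)^D \leq 1$, then $G$ is $(k,96M)$-coverable.
\end{lemma}

\begin{pf}
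Let $r>0$, $m=24r$ and $R=Mm$.
Let $p=(3D+\ln M)/M$; the assumption implies $q<1$, so $p<1$.
Let $Z$ be an $R$-net of $V(G)$.
For each $z \in Z$, independently choose a nonnegative integer $\gamma_z$ with $\Pr[\gamma_z \geq a]=(1-p)^a$ for every integer $a \geq 0$.
Define
$$f_z(v)=m \cdot \min\{\gamma_z,M\}-\dist(z,v), \qquad C_z=\{v: f_z(v)>f_{z'}(v)+20r \text{ for all } z' \in Z-\{z\}\}.$$

Note that $\max_z f_z(v) \geq -R$ for every $v$.
So $v \in C_z$ implies $\dist(z,v) \leq 2R$.
Moreover, if $v \in C_z$ and $u$ lies on a geodesic from $z$ to $v$, then $f_z(u)=f_z(v)+\dist(u,v)$ and $f_{z'}(u) \leq f_{z'}(v)+\dist(u,v)$, so $u \in C_z$.
Hence each nonempty $C_z$ has strong diameter at most $4R=96Mr$.
For $z \neq z'$, the function $f_z-f_{z'}$ is 2-Lipschitz, so $\dist(C_z,C_{z'})>20r$.

Call a vertex $x$ \emph{good} if one of the numbers $f_z(x)$ exceeds all the others by more than $m$.
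In this case $N^{\leq 2r}[\{x\}] \subseteq C_z$.

\medskip

\noindent{\bf Claim 1:} Whether $x$ is good depends only on the $\gamma_z$ with $\dist(z,x) \leq 3R$, and $x$ fails to be good with probability at most $q$.

\noindent{\bf Proof of Claim 1:}
If $\dist(z,x)>3R$, then $f_z(x)<-2R \leq \max_{z'}f_{z'}(x)-m$, which gives the first assertion.
By \eqref{eq:pack}, at most $12^D \leq e^{3D}$ vertices $z$ remain.
The probability that one of them has $\gamma_z>M$ is at most $e^{3D}e^{-pM}=1/M$.

Now consider the untruncated scores $m\gamma_z-\dist(z,x)$ of these vertices, and break ties by a fixed order.
Given all other variables, the event that $z$ has the highest score is of the form $\gamma_z \geq a$.
Conditioned on it, $\gamma_z \geq a+2$ holds with probability $(1-p)^2$, and then $z$ leads by at least $2m$.
So $x$ fails to be good with probability at most $2p+1/M=q$.
$\Box$

\medskip

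Perform the experiment $k$ times independently, and let $\U_a$ consist of the nonempty sets $C_z$ of the $a$-th trial.
Let $Y$ be an $r$-net of $V(G)$.
For $x \in Y$, the event that $x$ is good in no trial has probability at most $q^k$.
It is mutually independent of the corresponding events for the vertices of $Y$ at distance greater than $6R$ from $x$.
By \eqref{eq:pack}, at most $(576M)^D$ vertices of $Y$, including $x$, are within distance $6R$ of $x$.
By the Local Lemma, there is an outcome in which every $x \in Y$ is good in some trial.
Any two vertices at distance at most $r$ lie in $N^{\leq 2r}[\{x\}]$ for some $x \in Y$, so this outcome is a $(k,96M)$-connected cover at scale $r$.
\end{pf}

\section{Growing a spanning tree} \label{sec:grow}

The goal of this section is the following theorem.

\begin{theorem} \label{thm:main}
Let $k \geq 1$ and $c \geq 7$ be integers.
If $G$ is $(k,c)$-coverable and has doubling dimension at most $D$, then $G$ has a spanning tree cover with $k$ trees and stretch $O(c^4k^2D^4\log^4(2ckD))$.
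\end{theorem}

Throughout the section, $G,k,c,D$ are as in Theorem \ref{thm:main}.
Let $K$ be an integer, and put
$$N=(4c^2K)^D \qquad \text{and} \qquad E=(c+1)(32k\log^2N+1).$$
We choose $K$ so that
\begin{equation} \label{eq:K}
K \geq 10cE.
\end{equation}
Since $E$ grows only like $\log^2 K$, this is possible with $K=O(c^2kD^2\log^2(2ckD))$.
Let $r_0>0$ be smaller than the length of every edge, and let $r_j=K^jr_0$ for every integer $j$.
For each $j \geq 0$, fix a $(k,c)$-connected cover $\U^j_1,\dots,\U^j_k$ at scale $r_j$.

\subsection{Safe trees and shadows}

Fix $a \in \{1,\dots,k\}$ until Section \ref{sec:finish}.
The members of $\U^j_a$ are the \emph{clusters of level $j$}; there are no clusters of negative level.
For a cluster $U$ of level $i$, let $Z(U)=N^{\leq 7r_i}[U]$.

A subtree $S$ of $G$ \emph{secures} a cluster $U$ of level $i$ if $U \subseteq V(S)$ and $U$ has $S$-diameter at most $r_{i+1}$.
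In that case every subtree containing $S$ also secures $U$.
We say that $S$ is \emph{$j$-safe} if for every $i<j$, each cluster $U$ of level $i$ is either secured by $S$ or satisfies $\dist(V(S),U)>4r_i$.

For $j \geq 0$ and $Y \subseteq V(G)$, the \emph{$j$-shadow} of $Y$ is
$$\Sh_j(Y)=N^{\leq r_{j-1}}[Y] \cup \bigcup\{Z(U): U \text{ is a cluster of level } j-1 \text{ with } Z(U) \cap Y \neq \emptyset\}.$$
Note that $\Sh_j(Y)=\bigcup_{y \in Y}\Sh_j(\{y\})$, and that $v \in \Sh_j(\{u\})$ if and only if $u \in \Sh_j(\{v\})$.
Since $c+14 \leq K$, we have
\begin{equation} \label{eq:shadow}
Y \subseteq \Sh_j(Y) \subseteq N^{\leq r_j}[Y] \subseteq \Sh_{j+1}(Y).
\end{equation}

We prove the following two statements simultaneously by induction on $j \geq 0$.
The first restores safety after well separated geodesics have been added.
The second adds arbitrary nearby vertices.

\medskip

\noindent{\bf Statement $A(j)$.}
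Let $S \subseteq S^+$ be subtrees of $G$, where $S$ is $j$-safe and $S^+$ is not null.
Let $V(S^+)-V(S) \subseteq Y \subseteq V(S^+)$.
Assume that
\begin{equation} \label{eq:star}
\dist_{S^+}(u,v)=\dist(u,v) \quad \text{for any } u,v \in V(S^+)-V(S) \text{ with } v \in \Sh_j(\{u\}).
\end{equation}
Then there exists a $j$-safe subtree $S' \supseteq S^+$ such that
\begin{itemize}
	\item[(A1)] $\Sh_j(Y) \subseteq V(S')$,
	\item[(A2)] $\dist_{S'}(v,V(S^+)) \leq r_j$ for every $v \in V(S')$, and
	\item[(A3)] every edge of $S'$ not in $S^+$ has both ends in $N^{\leq r_j}[Y]$.
\end{itemize}

\noindent{\bf Statement $B(j)$.}
Let $S$ be a non-null $j$-safe subtree, and let $X \subseteq V(G)$.
For each $x \in X$, let $P_x$ be a geodesic of length at most $cr_j$ from $x$ to a vertex of $S$.
Then there exists a $j$-safe subtree $S' \supseteq S$ such that
\begin{itemize}
	\item[(B1)] $X \subseteq V(S')$,
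	\item[(B2)] $\dist_{S'}(v,V(S)) \leq Er_j$ for every $v \in V(S')$, and
	\item[(B3)] every edge of $S'$ not in $S$ either is an edge of some $P_x$, or has length at most $r_j$ and has both ends in $N^{\leq r_j}[\bigcup_{x \in X}V(P_x)]$.
\end{itemize}

Statement $A(0)$ holds with $S'=S^+$, because every subtree is 0-safe and $\Sh_0(Y)=Y$.

\subsection{Adding many geodesics in few rounds}

\begin{lemma} \label{lem:AB}
For every $j \geq 0$, $A(j)$ implies $B(j)$.
\end{lemma}

\begin{pf}
Let $S,X,(P_x: x \in X)$ be as in $B(j)$.
Fix an $r_{j-1}$-net $R$ of $X$, and call its vertices \emph{terminals}.
Take a $(k,c)$-connected cover at scale $cr_j$, and assign each terminal to one member containing it.
The terminals assigned to one member form a \emph{group}, whose \emph{color} is the index of the collection containing that member.
Each group has diameter at most $c^2r_j$, so it has at most $N$ terminals by \eqref{eq:pack}.

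We maintain a $j$-safe subtree $T$, which is initially $S$.
A terminal $y$ is \emph{active} if $y \notin V(T)$.
The \emph{tail} $t(y)$ of an active terminal $y$ is the set of vertices that precede the first vertex of $T$ on $P_y$, where $P_y$ is traversed from $y$.
Two (possibly equal) active terminals $y$ and $z$ \emph{conflict} if $t(y) \cap \Sh_j(t(z)) \neq \emptyset$.
This relation is symmetric, and every active terminal conflicts with itself.
As $T$ grows, tails shrink, so no new conflict appears.
By \eqref{eq:shadow}, conflicting terminals are at distance at most $(2c+1)r_j<20cr_j$.
Hence terminals in distinct groups of the same color never conflict.

A \emph{round} is the following operation.
Choose a set $I$ of active terminals, no two distinct members of which conflict.
Let $T^+$ be obtained from $T$ by adding, for each $y \in I$, the subpath of $P_y$ from $y$ to its first vertex in $T$.
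The tails of the members of $I$ are disjoint, so $T^+$ is a tree.
If $u,v \in V(T^+)-V(T)$ and $v \in \Sh_j(\{u\})$, then $u$ and $v$ lie in the same tail, and so they are joined in $T^+$ by a geodesic.
Thus \eqref{eq:star} holds.
Apply $A(j)$ to $T$, $T^+$ and $Y=\bigcup_{y \in I}t(y)$, and replace $T$ by the resulting tree.

\medskip

\noindent{\bf Claim 1:} For each color, at most $32\log^2N$ rounds suffice to make all terminals of that color inactive.

\noindent{\bf Proof of Claim 1:}
The choices for different groups of one color can be combined into a single set $I$.
So we may consider one group.
The \emph{degree} $\deg(y)$ of an active terminal $y$ in this group is the number of active terminals in the group that conflict with $y$, including $y$ itself.
Degrees never increase.

Suppose that all degrees are at most a real number $\Delta \geq 1$.
Call an active terminal \emph{heavy} if its degree exceeds $\Delta/2$.
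Let $y$ be heavy.
For each $z$ in the group that conflicts with $y$, let $v_z$ be the first vertex of $t(y)$ that lies in $\Sh_j(t(z))$.
List these terminals $z$ in the order in which the vertices $v_z$ appear on $P_y$, with ties broken arbitrarily.
Let $F_y$ consist of the first $\lceil \deg(y)/2 \rceil$ of them.
Then $\Delta/4<|F_y| \leq \Delta$.

Assume that the set $I$ of the next round contains some $z \in F_y$.
By (A1), $v_z$ belongs to the new tree.
So either $y$ becomes inactive, or its new tail lies strictly before $v_z$.
In the latter case, every terminal of the group that still conflicts with $y$ precedes $z$ in the list, so the new degree of $y$ is at most $|F_y|-1<\Delta/2$.
In both cases $y$ is no longer heavy.

Mark each active terminal of the group independently with probability $1/(2\Delta)$.
Let $I$ consist of the marked terminals that conflict with no other marked terminal.
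For $z \in F_y$, consider the event that $z$ is marked, while no other member of $F_y$ and no other terminal conflicting with $z$ is marked.
These events are pairwise disjoint, each implies $z \in I$, and each has probability at least
$$\frac{1}{2\Delta}\Big(1-\frac{1}{2\Delta}\Big)^{2\Delta-2} \geq \frac{1}{2e\Delta}.$$
Hence $I$ meets $F_y$ with probability at least $1/(8e)>1/22$.
By averaging, some choice of $I$ leaves at most a $21/22$ fraction of the heavy terminals heavy.

Since $(22/21)^{15}>2$, no terminal is heavy after $\lfloor 15\log N \rfloor+1 \leq 16\log N$ such rounds.
We may then replace $\Delta$ by $\Delta/2$.
Starting from $\Delta=N$, after at most $2\log N$ halvings all degrees are less than 1, which means that no terminal of the group is active.
$\Box$

\medskip

Apply Claim 1 to the $k$ colors in turn.
Afterwards $R \subseteq V(T)$.
Apply $A(j)$ once more, with both trees equal to $T$ and with $Y=R$, and let $S'$ be the result.
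Then $X \subseteq N^{\leq r_{j-1}}[R] \subseteq \Sh_j(R) \subseteq V(S')$, which is (B1).

We used $A(j)$ at most $32k\log^2N+1$ times.
Each time, by (A2), every new vertex is joined to the previous tree by a path in the new tree of length at most $(c+1)r_j$.
This gives (B2).
Finally, an edge added by an application of $A(j)$ is the first edge of the path from one of its ends to the tree that was extended.
So it has length at most $r_j$ by (A2), and (B3) follows from (A3).
\end{pf}

\subsection{Securing clusters}

\begin{lemma} \label{lem:BA}
For every $j \geq 1$, $A(j-1)$ and $B(j-1)$ imply $A(j)$.
\end{lemma}

\begin{pf}
Let $S,S^+,Y$ be as in $A(j)$.
Write $i=j-1$ and $r=r_i$.
Let $\T$ be the set of clusters $U$ of level $i$ with $Z(U) \cap Y \neq \emptyset$.
Let $\T'$ be the set of members of $\T$ that are not secured by $S$.
Since $S$ is $j$-safe, $\dist(V(S),U)>4r$ for every $U \in \T'$.
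We extend $S^+$ in four steps, each of which ends with an $i$-safe tree.

\medskip

\noindent\emph{Step 1: smaller clusters.}
The tree $S$ is $i$-safe, and by \eqref{eq:shadow}, condition \eqref{eq:star} also holds with $i$ in place of $j$.
Apply $A(i)$ to $S,S^+,Y$, and let $S_1$ be the result.
For $U \in \T'$, let $F_U=V(S_1) \cap N^{\leq 3r}[U]$.

\medskip

\noindent{\bf Claim 1:} For every $U \in \T'$, the set $F_U$ is empty or has $S_1$-diameter at most $(c+10)r$.

\noindent{\bf Proof of Claim 1:}
By (A2), each vertex of $F_U$ is within $S_1$-distance $r$ of a vertex of $S^+$.
That vertex lies in $N^{\leq 4r}[U]$, so it is not in $S$.
Any two vertices $u,v$ of $(V(S^+)-V(S)) \cap N^{\leq 4r}[U]$ lie in $Z(U)$, and hence $v \in \Sh_j(\{u\})$.
By \eqref{eq:star}, $\dist_{S^+}(u,v)=\dist(u,v) \leq (c+8)r$.
$\Box$

\medskip

\noindent\emph{Step 2: reaching the clusters.}
For $U \in \T'$, let $Q_U$ be a shortest path from $U$ to $V(S_1)$, and let $u_U$ be its first vertex.
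Since $Y \subseteq V(S_1)$ meets $Z(U)$, the path $Q_U$ has length at most $7r$ and lies in $Z(U)$.
It meets $S_1$ only in its last vertex, and distinct paths $Q_U$ are at distance greater than $6r$.
So $S_1^+=S_1 \cup \bigcup_{U \in \T'}Q_U$ is a tree, and by \eqref{eq:shadow}, the pair $S_1,S_1^+$ satisfies \eqref{eq:star} with $i$ in place of $j$.
Apply $A(i)$ to $S_1$, $S_1^+$ and $V(S_1^+)-V(S_1)$, and let $S_2$ be the result.
For $U \in \T'$, let $W_U=N^{\leq 2r}[U]$.

\medskip

\noindent{\bf Claim 2:} For every $U \in \T'$, the set $V(S_2) \cap W_U$ has $S_2$-diameter at most $(c+19)r$.

\noindent{\bf Proof of Claim 2:}
By (A2), each vertex of this set is within $S_2$-distance $r$ of a vertex of $S_1^+$ in $N^{\leq 3r}[U]$.
The paths $Q_{U'}$ with $U' \neq U$ avoid $N^{\leq 3r}[U]$, so that vertex lies in $F_U \cup V(Q_U)$.
If $F_U \neq \emptyset$, then the last vertex of $Q_U$ belongs to $F_U$.
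So by Claim 1, $F_U \cup V(Q_U)$ has $S_2$-diameter at most $(c+17)r$.
$\Box$

\medskip

\noindent\emph{Step 3: spanning the clusters.}
Let $U \in \T'$.
A \emph{hop} is a path in $G[U]$ that either has length at most $r$ or consists of one edge.
For $s \geq 0$, let $X^U_s$ be the set of vertices that can be reached from $u_U$ by at most $s$ consecutive hops.
Split a path in $G[U]$ of length at most $cr$ greedily into maximal hops.
Any two consecutive hops have total length greater than $r$, so there are at most $2c$ hops.
Hence $X^U_{2c}=U$.

For $s=1,\dots,2c$ in turn, assume that the current tree contains $X^U_{s-1}$ for all $U \in \T'$; this holds for $S_2$ when $s=1$.
For each $U \in \T'$ and $x \in X^U_s$, choose a geodesic $P_x$ from $x$ to a vertex of $X^U_{s-1}$ that either has length at most $r$ or is an edge of $G[U]$.
Then $P_x$ has length at most $cr$ and lies in $N^{\leq r}[U]$.
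Apply $B(i)$ with $X=\bigcup_{U \in \T'}X^U_s$ and these geodesics.
Let $S_3$ be the tree obtained after the last application.

\medskip

\noindent{\bf Claim 3:} $S_3$ secures every member of $\T$.

\noindent{\bf Proof of Claim 3:}
It suffices to consider $U \in \T'$, and we know that $U \subseteq V(S_3)$.
Distinct sets $W_{U'}$ with $U' \in \T'$ are at distance greater than $16r$.
So by (B3), every edge added in Step 3 has both ends in a single set $W_{U'}$.
Consequently, in each of the $2c$ applications, the path that joins a new vertex of $W_U$ to the previous tree stays in $W_U$.
By (B2), every vertex of $U$ is within $S_3$-distance $2cEr$ of $V(S_2) \cap W_U$.
By Claim 2 and \eqref{eq:K}, $U$ has $S_3$-diameter at most $(4cE+c+19)r \leq Kr=r_{i+1}$.
$\Box$

\medskip

\noindent\emph{Step 4: spanning the shadow.}
Let $x \in \Sh_j(Y)$.
If $x \in N^{\leq r}[Y]$, let $P_x$ be a shortest path from $x$ to $Y$.
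Otherwise $x \in Z(U)$ for some $U \in \T$, and we let $P_x$ be a shortest path from $x$ to $U$.
In both cases $P_x$ ends in $S_3$ and has length at most $7r \leq cr$.
Apply $B(i)$ to $S_3$ with $X=\Sh_j(Y)$, and let $S'$ be the result.

\medskip

We show that $S'$ is as required.
Clearly (A1) holds.
Adding the contributions of the four steps, every vertex of $S'$ is within $S'$-distance $r+8r+2cEr+Er \leq Kr=r_j$ of $S^+$.
So (A2) holds.
By (A3) and (B3) for the applications above, every edge of $S'$ not in $S^+$ has both ends in
$$L=N^{\leq 2r}[Y] \cup \bigcup_{U \in \T}N^{\leq 8r}[U].$$
Since $L \subseteq N^{\leq (c+15)r}[Y] \subseteq N^{\leq r_j}[Y]$, (A3) holds.

It remains to check that $S'$ is $j$-safe.
It is $i$-safe, so let $U$ be a cluster of level $i$ that is not secured by $S'$.
Then $U$ is not secured by $S$, so $\dist(V(S),U)>4r$.
By Claim 3, $U \notin \T$.
Thus $\dist(Y,U)>7r$, and $U$ is at distance greater than $20r$ from every member of $\T$.
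So $\dist(L,U)>4r$.
Since $V(S') \subseteq V(S) \cup L$, we conclude that $\dist(V(S'),U)>4r$.
\end{pf}

\subsection{Proofs of the upper bounds} \label{sec:finish}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
By Lemmas \ref{lem:AB} and \ref{lem:BA}, $A(j)$ and $B(j)$ hold for every $j \geq 0$ and every choice of $a$.
Choose $J$ such that $r_{J-1}$ is at least the diameter of $G$.

Let $a \in \{1,\dots,k\}$.
Apply $A(J)$ with $S$ null, $S^+$ a single vertex and $Y=V(S^+)$.
This gives a non-null $J$-safe subtree.
Apply $B(J)$ to it with $X=V(G)$.
We obtain a $J$-safe spanning tree $T_a$.
A spanning tree is at distance 0 from every cluster, so $T_a$ secures every member of $\U^j_a$ for every $0 \leq j<J$.

Let $u,v$ be distinct vertices, and let $j$ be the least integer with $\dist(u,v) \leq r_j$.
Then $1 \leq j<J$ and $r_j<K\dist(u,v)$.
For some $a$, a member of $\U^j_a$ contains $u$ and $v$.
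Hence $\dist_{T_a}(u,v) \leq r_{j+1}<K^2\dist(u,v)$.
So $T_1,\dots,T_k$ form a spanning tree cover with stretch $K^2$.
$\Box$

\bigskip

Theorem \ref{thm:nagata} follows from Lemma \ref{lem:control} and Theorem \ref{thm:main}, after rounding $c$ up to an integer.

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:doubling}.}
Let $q$ be as in Lemma \ref{lem:shifts}.
If $k=\lfloor D \rfloor+1$, then $k>D$, so $q^kM^D$ tends to 0 as $M$ tends to infinity.
Hence Lemma \ref{lem:shifts} applies for some $M$ that depends only on $D$, and Statement 1 follows from Theorem \ref{thm:main}.

Now let $k=\lceil 2D \rceil$ and $M=10^8\lceil D \rceil^2$.
Then $6D+2\ln M+1 \leq 44\lceil D \rceil$, so $q^2 \leq 2 \cdot 10^{-5}/M$.
Therefore $eq^k(576M)^D \leq e \cdot 0.012^D<1$.
By Lemma \ref{lem:shifts}, $G$ is $(k,c)$-coverable with $c=O(D^2)$.
Theorem \ref{thm:main} gives stretch $O(D^{14}\log^4(2D))=O(D^{15})$.
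$\Box$

\section{Graphs that are almost trees} \label{sec:lower}

We prove Theorem \ref{thm:lower} in this section.
A \emph{cycle of length $\ell \geq 2$} in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $e_1,\dots,e_\ell$ with $v_i,v_{i+1} \in e_i$ for every $i$, where $v_{\ell+1}=v_1$.

\begin{theorem}[Erd\H{o}s and Hajnal \cite{eh}] \label{thm:eh}
For any integers $s,g,\chi \geq 2$, there exists a finite $s$-uniform hypergraph with no cycle of length at most $g$ such that every coloring of its vertices with $\chi$ colors has a monochromatic hyperedge.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:lower}.}
Let $L=4\sigma$ and $s_{L+1}=2$.
For $i=L+1,L,\dots,1$ in turn, let $H_i$ be given by Theorem \ref{thm:eh} with $(s,g,\chi)=(s_i,2L+1,9^k)$, and let $s_{i-1}=|V(H_i)|$.

We construct a graph $G$ whose vertex-set is partitioned into \emph{blocks}, some of whose cliques are \emph{special}.
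There is one block of level 0.
It is a clique on $s_0$ vertices, and this clique is special.
For $i=1,\dots,L+1$ and each special clique $Q$ in a block of level $i-1$, create a new block $B_Q$ of level $i$ as follows.
Take a copy of $H_i$, turn each of its hyperedges into a special clique, and add a perfect matching between $Q$ and the vertices of this copy.
We call $B_Q$ a \emph{child} of the block containing $Q$.
In this way the blocks are the nodes of a rooted tree $\Gamma$.

\medskip

\noindent{\bf Claim 1:} $G$ has a tree cover with one tree and stretch 4.

\noindent{\bf Proof of Claim 1:}
Each edge of $G$ lies in a block or joins blocks adjacent in $\Gamma$.
Each vertex of positive level has a neighbor in the parent block, and any two vertices of one block are at distance at most 3 in $G$.
So if the blocks of distinct vertices $u,v$ are at distance $t$ in $\Gamma$, then $t \leq \dist_G(u,v) \leq t+3$.
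Give the edges of $\Gamma$ length 1, and attach each vertex of $G$ to its block by an edge of length $3/2$.
In the resulting tree, $u$ and $v$ are at distance $t+3 \leq 4\dist_G(u,v)$.
$\Box$

\medskip

Suppose that $G$ has a spanning tree cover with $k$ trees and stretch $\sigma$.

\medskip

\noindent{\bf Claim 2:} There are $2k$ partitions of $V(G)$ into sets of strong diameter at most $L$ such that the ends of every edge lie in a common part of one of them.

\noindent{\bf Proof of Claim 2:}
Root each tree, and define the depth of an edge to be the depth of its deeper end.
For $b \in \{0,\sigma\}$, delete the edges whose depth is congruent to $b$ modulo $2\sigma$.
The components have height less than $2\sigma$, and they define a partition.
The depths of the edges of a path of length at most $\sigma$ lie among $\sigma$ consecutive integers.
So the path survives for one of the two values of $b$.
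$\Box$

\medskip

Let $\P$ be one of these partitions.
A part of $\P$ is \emph{old} if it meets the block of level 0, and a vertex is \emph{$\P$-old} if its part is old.
A special clique $Q$ is \emph{homogeneous} if for each of the $2k$ partitions $\P$, either all vertices of $Q$ are $\P$-old, or the vertices of $Q$ lie in distinct parts of $\P$.
The special clique of level 0 is homogeneous.

\medskip

\noindent{\bf Claim 3:} If $Q$ is a homogeneous special clique of level at most $L$, then $B_Q$ contains a homogeneous special clique.

\noindent{\bf Proof of Claim 3:}
Let $P$ be a part of one of the partitions that is not old and meets $B_Q$.
By homogeneity, $|P \cap Q| \leq 1$.
Consider a path in $G[P]$ between two vertices of $B_Q$.
If it left the union of $B_Q$ and its descendants, then it would use two edges of the matching between $Q$ and $B_Q$, and hence two vertices of $Q$.
So it does not leave this union.
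Each excursion of the path into the descendants of $B_Q$ starts and ends in the same special clique of $B_Q$, and can be replaced by an edge.
Hence $G[P \cap B_Q]$ has diameter at most $L$.

Fix $w \in P \cap B_Q$, and let the \emph{height} of a vertex of $P \cap B_Q$ be its distance from $w$ in $G[P \cap B_Q]$.
Let $e$ be a special clique of $B_Q$ containing distinct vertices $u,v \in P$.
Suppose that all vertices of $e \cap P$ have the same height.
Shortest paths from $w$ to $u$ and to $v$ in $G[P \cap B_Q]$ use only edges between different heights, so they use no edge of $e$.
Then $u$ and $v$ are joined by a chain of at most $2L$ hyperedges other than $e$.
A shortest such chain forms with $e$ a cycle of length at most $2L+1$, a contradiction.
Since $e \cap P$ is a clique, it therefore contains heights of both parities.

Color each vertex of $B_Q$ by recording, for each of the $2k$ partitions $\P$, whether the vertex is $\P$-old and, if it is not, the parity of its height in its part.
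This uses at most $9^k$ colors, so some special clique $e$ of $B_Q$ is monochromatic.
For each $\P$, either all vertices of $e$ are $\P$-old or none is.
In the latter case, the previous paragraph shows that no two of them lie in the same part.
So $e$ is homogeneous.
$\Box$

\medskip

By Claim 3, there is a homogeneous special clique of level $L+1$.
It is a single edge, since $s_{L+1}=2$.
Its ends are at distance at least $L+1$ from the block of level 0, so they are not $\P$-old for any $\P$.
Hence every one of the $2k$ partitions separates them, contradicting Claim 2.
$\Box$

\section{Concluding remarks} \label{sec:concl}

We have shown that Assouad-Nagata dimension bounds the number of spanning trees needed for constant stretch in doubling graphs, and that it does not do so in general.
Two natural questions remain open here.

First, we do not prove that the bound $d+1$ in Theorem \ref{thm:nagata} is attained for every $d$, or that linearly many trees are necessary in Theorem \ref{thm:doubling}.
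The bound $d+1$ is attained for $d \leq 2$ by the examples after Corollary \ref{cor:minor}.

Second, the graphs in Theorem \ref{thm:lower} contain large cliques, so that theorem says nothing about minor-closed families.

\begin{question}
Does Corollary \ref{cor:minor} hold without the bound on the doubling dimension?
\end{question}

Our proof uses the doubling property in two places: to make clusters connected with small strong diameter in Section \ref{sec:covers}, and to bound the size of the groups in Lemma \ref{lem:AB}.
A positive answer by this method would have to replace both.

\end{document}
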